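\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\fin}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Global strong solutions with arbitrary initial data for systems of shallow water type in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study barotropic flows in $\R^N$, $N\geq2$, with the viscous force $\mu P'(\rho)\rho^{-1}\dv(\rho^2\n u)$. For the quadratic pressure this is the shallow water system with an eddy viscosity proportional to the depth. For smooth data of any size and without symmetry, we prove that the velocity stays bounded on finite time intervals, and that the solution can be continued as long as $\|1/P'(\rho)\|_{L^\infty}$ is integrable in time. Hence all solutions are global when the sound speed is bounded from below, for instance when $P=a\rho$ or $P=a\rho+b\rho^\gamma$ with any $\gamma>1$. For the quadratic pressure, drying is the only possible singularity. The proof combines a transport equation for $\D\rho/\rho$ with a maximum principle for an explicit effective velocity. For the viscous force $\dv(\mu\rho D(u))$ and $P=a\rho$ we obtain a partial result: on the torus, solutions are global for an open set of data which contains all smooth irrotational data with separated variables, whatever their size.
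\end{abstract}

\section{Introduction}
We consider a viscous barotropic fluid with density $\rho(t,x)>0$ and velocity $u(t,x)\in\R^N$, $N\geq2$:
\begin{equation}
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\
\p_t(\rho u)+\dv(\rho u\otimes u)+\n P(\rho)=\mathcal V,\\
(\rho,u)_{|t=0}=(\rho_0,u_0).
\end{cases}
\label{gen}
\end{equation}
In shallow water theory $\rho$ is the depth, and several forms of the viscous force $\mathcal V$ are in use (see \cite{GRT}). The one most studied by mathematicians is
\begin{equation}
\mathcal V=\dv(\mu\rho D(u)),\qquad D(u)=\tfrac12(\n u+{}^t\n u).
\label{BD}
\end{equation}
The basic question is whether smooth data without vacuum, of arbitrary size, generate global smooth solutions.

Near a stable equilibrium the answer is positive, by the method of Matsumura and Nishida \cite{MN}. For (\ref{BD}) and $P=a\rho$, Haspot \cite{H} constructed global solutions around the \emph{quasi-solutions} $(\rho^1,-\mu\n\ln\rho^1)$, where $\rho^1$ solves the heat equation, under smallness conditions on the perturbation and on a weak norm of $\rho^1-1$. Global weak solutions were later obtained by Vasseur and Yu \cite{VY} and by Li and Xin \cite{LX}.

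For smooth solutions with arbitrary data, the results we know of are of three kinds. The first requires a symmetry: see \cite{HMZ,CZZ} for radial flows and \cite{HLM} for planar axisymmetric flows. The second concerns the two-dimensional model of Vaigant and Kazhikhov \cite{VK}, with constant shear viscosity and second viscosity $\rho^\beta$; see \cite{HL,FHL} for smaller values of $\beta$. The third adds a capillarity which makes the density equation parabolic; for instance \cite{HGL} treats $N=2$, and $N=3$ with $\gamma<8/3$. Some structure is certainly needed, since three-dimensional flows can implode, both for constant viscosities \cite{MRRS} and for some density-dependent ones \cite{CLZ}.

In this paper we give a large data theory which needs no symmetry, no capillarity and no restriction on the dimension or on the adiabatic exponent. It applies to the system
\begin{equation}
\begin{cases}
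\p_t\rho+\dv(\rho u)=0,\\
\p_t(\rho u)+\dv(\rho u\otimes u)-\mu\dfrac{P'(\rho)}{\rho}\dv(\rho^2\n u)+\n P(\rho)=0,
\end{cases}
\label{S}
\end{equation}
where $\mu>0$. The kinematic viscosity $\mu P'(\rho)$ is proportional to the square of the sound speed. We assume that $P\in C^\infty(0,\infty)$ and that, for some $K\geq1$,
\begin{equation}
P'(\rho)>0,\qquad \rho|P''(\rho)|+\rho^2|P'''(\rho)|\leq KP'(\rho)\qquad\text{for all }\rho>0.
\label{P}
\end{equation}
Every finite sum of terms $a\rho^\gamma$ with $a,\gamma>0$ satisfies (\ref{P}). For $P=g\rho^2/2$ the system becomes
\begin{equation}
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\
\p_t(\rho u)+\dv(\rho u\otimes u)-\mu g\dv(\rho^2\n u)+g\rho\n\rho=0.
\end{cases}
\label{SW}
\end{equation}
This is the shallow water system with an eddy viscosity proportional to the depth, that is, Elder's law \cite{E} with a constant friction velocity. It conserves momentum and dissipates energy. Its viscous force is also the formal short-range limit of the Cucker--Smale alignment force. For $P=a\rho$, the viscous force in (\ref{S}) is $\mu a(\D(\rho u)-u\D\rho)$. It is linear in the density and corresponds to the normalization of Motsch and Tadmor \cite{MT}.

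\begin{definition}
We write $h=\ln\rho$ and fix an integer $s>\frac N2+3$. A strong solution on $[0,T)$ is a solution such that $(h,u)\in C([0,T);H^s)$ and $u\in L^2_{loc}([0,T);H^{s+1})$.
\end{definition}

Our main result is the following.

\begin{theorem}
\label{th1}
Let $N\geq2$, let $P$ satisfy (\ref{P}), and let $(\ln\rho_0,u_0)\in H^s(\R^N)$. Let $(\rho,u)$ be the unique maximal strong solution of (\ref{S}), with lifespan $T^*$.
\begin{enumerate}
\item If $\inf_{\rho>0}P'(\rho)>0$, then $T^*=+\infty$. In particular all solutions are global for $P=a\rho+b\rho^\gamma$ with $a>0$, $b\geq0$ and $\gamma>1$.
\item In general, if $T^*<+\infty$, then
$$\sup_{t<T^*}\|u(t)\|_{L^\infty}<+\infty\qquad\text{and}\qquad\int_0^{T^*}\Big\|\frac1{P'(\rho(t))}\Big\|_{L^\infty}dt=+\infty.$$
\end{enumerate}
\end{theorem}

\begin{remark}
The density, the irrotational part of $u_0$ and its rotational part are all arbitrary. No bound on the density or on the velocity is assumed in the second assertion.
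\end{remark}

\begin{remark}
The proof rests on two facts. First, the pressure is absorbed exactly by the viscous term once $u$ is replaced by $u-x/(2\mu)$, and this field obeys a maximum principle. It is an explicit analogue of Haspot's effective velocity \cite{H2}. Since it is unbounded in space, we must also show that large velocities cannot destabilize the far field. Second, $\D\rho/\rho$ satisfies, after a correction, a transport equation whose source is quadratic in $u$. By Harnack's inequality, $\D\rho/\rho$ determines a length below which $\ln\rho$ is regular. Parabolic estimates at that length show that the source is only linear in $\|\D\rho/\rho\|_{L^\infty}$ when $u$ is bounded.
\end{remark}

\begin{remark}
The commutator identity behind this transport equation comes from the theory of the Euler alignment system. There it gives global regularity in dimension one \cite{CCTT,DKRT,ST}; see \cite{CDS} for systems with pressure. In higher dimension the quadratic source is the known obstruction. It has been handled under threshold conditions \cite{HT}, and it vanishes for unidirectional flows \cite{TX}. With pressure, global smooth solutions are known for small data \cite{CTT}.
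\end{remark}

For the shallow water system we deduce the following.

\begin{corollary}
\label{cor}
Let $N\geq2$ and $(\ln\rho_0,u_0)\in H^s(\R^N)$.
\begin{enumerate}
\item Either the strong solution of (\ref{SW}) is global, or it dries at a finite time $T^*$ with bounded velocity, and then
$$\int_0^{T^*}\frac{dt}{\inf_x\rho(t,x)}=+\infty.$$
\item Let $\rho_*>0$ be arbitrarily small. Let $P'$ be smooth and positive, equal to $g\rho$ for $\rho\geq\rho_*$ and constant near $0$. Then (\ref{S}), which coincides with (\ref{SW}) wherever $\rho\geq\rho_*$, has a unique global strong solution.
\end{enumerate}
\end{corollary}

\begin{remark}
Let us state the limits of these results. The viscous force in (\ref{S}) is in divergence form only in a range of densities where $P'(\rho)/\rho$ is constant, and the stress in (\ref{SW}) is not symmetric. We do not decide whether drying actually occurs for (\ref{SW}). Nor do we solve the general large data problem for (\ref{BD}); remark \ref{obs} shows which term is in the way.
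\end{remark}

We now return to the system considered in \cite{H}:
\begin{equation}
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\
\p_t(\rho u)+\dv(\rho u\otimes u)-\dv(\mu\rho D(u))+a\n\rho=0,
\end{cases}
\label{iso}
\end{equation}
with $\mu,a>0$, on a torus $\T^N$ with arbitrary periods. Here the quasi-solutions can be replaced by exact irrotational solutions which depend on $2N$ arbitrary functions.

\begin{theorem}
\label{th2}
Let $N\geq2$ and let $r_i>0$ and $\phi_i$, $1\leq i\leq N$, be any smooth periodic functions of one variable. There exists $\e>0$ such that, if
$$\rho_0=e^{h^2_0}\prod_{i=1}^Nr_i(x_i),\qquad u_0=\n\sum_{i=1}^N\phi_i(x_i)+u^2_0,\qquad\|(h^2_0,u^2_0)\|_{H^s(\T^N)}\leq\e,$$
then (\ref{iso}) has a unique global strong solution. It converges exponentially in $H^s$ to a constant state.
\end{theorem}

\begin{remark}
The number $\e$ depends on the $r_i$ and the $\phi_i$. These functions satisfy no smallness condition and no relation between them, so the data need not be close to a quasi-solution.
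\end{remark}

Section \ref{s2} collects the classical results that we use. Section \ref{s3} contains the transport equation and the local estimates. We prove theorem \ref{th1} and corollary \ref{cor} in section \ref{s4}, and theorem \ref{th2} in section \ref{s5}. Two standard energy estimates are left to the appendix.

\section{Notation and classical estimates}
\label{s2}
We set $D_t=\p_t+u\cdot\n$ and $d=\dv u$, and we sum over repeated indices. The change of variables $(t,x)\mapsto(\mu t,\mu x)$ reduces (\ref{S}) to the case $\mu=1$, which we assume from now on. Let $\nu(h)=P'(e^h)$. By (\ref{P}),
\begin{equation}
|\nu'|\leq K\nu,\qquad|\nu''|\leq K\nu.
\label{nu}
\end{equation}
We introduce the scalar parabolic operator
$$\PP=\p_t+u\cdot\n-\nu(h)\big(\D+2\n h\cdot\n\big).$$
System (\ref{S}) then reads
\begin{equation}
D_th=-d,\qquad\PP u=-\nu(h)\n h.
\label{S2}
\end{equation}
By rescaling $t$, $x$ and $u$ we may also take $\mu=a=1$ in (\ref{iso}), which becomes
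\begin{equation}
D_th=-d,\qquad D_tu-\dv D(u)+\n h=D(u)\n h.
\label{iso2}
\end{equation}

\begin{proposition}
\label{loc}
Let $N\geq1$ and $(h_0,u_0)\in H^s$, on $\R^N$ or $\T^N$. Each of the systems (\ref{S2}) and (\ref{iso2}) has a unique maximal strong solution. If its lifespan $T^*$ is finite, then $\|(h,u)(t)\|_{W^{1,\infty}}$ is unbounded on $[0,T^*)$.
\end{proposition}

Both systems couple a transport equation with a strongly parabolic system. Local existence and uniqueness, on a time interval which depends only on a bound for the $H^s$ norm of the data, are therefore given by \cite{VH,K}. The continuation statement is checked in the appendix. It implies that $H^\infty$ data give $H^\infty$ solutions up to $T^*$.

For $T<T^*$ the set $\{(h,u)(t):0\leq t\leq T\}$ is compact in $H^s$. Hence $h$, $u$ and their space derivatives of order at most three are bounded and uniformly continuous on $[0,T]\times\R^N$, and tend to $0$ as $|x|\to\infty$ uniformly in $t\leq T$. This justifies the pointwise computations below.

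We use the following interior estimates, in which the constants depend only on the dimension, the domains and the stated bounds. The first combines Harnack's inequality with the $W^{2,p}$ estimate \cite[Chapters 8 and 9]{GT}. The second consists of the parabolic $W^{2,1}_p$ and Schauder estimates \cite[Chapter IV]{LSU}; $C^\alpha$ denotes there the parabolic H\"older space.

\begin{proposition}
\label{ell}
Let $\rho>0$ satisfy $|\D\rho|\leq4\rho$ in $B(0,1/2)$. Then $\|\n\ln\rho\|_{C^{1/2}(B(0,3/8))}\leq C$.
\end{proposition}

\begin{proposition}
\label{par}
Let $\p_tv-\alpha\D v+b\cdot\n v=f$ in a cylinder $Q$, where $\alpha$ is Lipschitz and lies between two positive constants, and $b$ is bounded. Let $Q'\subset Q$ be a cylinder at positive distance from the parabolic boundary of $Q$. Then
$$\|(v,\n v)\|_{C^{1/2}(Q')}\leq C\big(\|v\|_{L^\infty(Q)}+\|f\|_{L^\infty(Q)}\big).$$
If moreover $b$ is bounded in $C^{1/2}(Q)$, then
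$$\|\n^2v\|_{L^\infty(Q')}\leq C\big(\|v\|_{L^\infty(Q)}+\|f\|_{C^{1/2}(Q)}\big).$$
\end{proposition}

\section{A transport equation for $\D\rho/\rho$}
\label{s3}
Let $(h,u)$ be a strong solution of (\ref{S2}). We set $A=1/\nu$ and $B=A+A'$, and we define
$$q=\frac{\D\rho}\rho=\D h+|\n h|^2,\qquad E=q+A(h)\,d+B(h)\,u\cdot\n h.$$
By (\ref{nu}), the functions $A$, $A'$, $B$, $B'$ are bounded in absolute value by $C/\nu$, with $C$ depending only on $K$.

\begin{lemma}
\label{id}
We have
\begin{equation}
D_tE+q=-A\,\p_iu_j\,\p_ju_i-A'd^2-B'd\,u\cdot\n h-B\,u\cdot\n d-B\,(u\cdot\n u)\cdot\n h.
\label{eqE}
\end{equation}
\end{lemma}

\noindent{\bf Proof:} The mass equation gives
$$\rho D_tq=\p_t\D\rho+\dv(u\D\rho)=-\dv\big(\D(\rho u)-u\D\rho\big).$$
By (\ref{S2}),
$$\D(\rho u)-u\D\rho=\rho(\D u+2\n h\cdot\n u)=\rho A\,D_tu+\n\rho.$$
Therefore
\begin{equation}
D_tq+q=-A\dv D_tu-B\,\n h\cdot D_tu.
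\label{eqq}
\end{equation}
Next we use $D_td=\dv D_tu-\p_iu_j\p_ju_i$ and $D_t\p_ih=-\p_id-\p_iu_j\p_jh$. They give
$$
\begin{aligned}
D_t(Ad)&=A\dv D_tu-A\,\p_iu_j\,\p_ju_i-A'd^2,\\
D_t(B\,u\cdot\n h)&=B\,\n h\cdot D_tu-B'd\,u\cdot\n h-B\,u\cdot\n d-B\,(u\cdot\n u)\cdot\n h.
\end{aligned}
$$
Adding these two identities to (\ref{eqq}) yields (\ref{eqE}).\fin

\begin{remark}
\label{obs}
The point is that $\n^2h$ does not appear on the right of (\ref{eqE}). If $f=\D u+\kappa\n h\cdot\n u$, the mass equation gives more generally
$$D_t\Big(\D h+\frac\kappa2|\n h|^2\Big)=-\frac1\rho\dv(\rho f)+(\kappa-2)\,\p_iu_j\,\p_i\p_jh.$$
The force $\dv(\rho\n u)$, which is (\ref{BD}) for irrotational fields, corresponds to $\kappa=1$. We do not know how to control the last term in that case.
\end{remark}

The next estimate is local, and its constant does not depend on upper or lower bounds for the density.

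\begin{proposition}
\label{key}
There exists $C_0=C_0(N,K)\geq1$ with the following properties. Let $z_1=(t_1,x_1)$ and $\ell>0$.
\begin{enumerate}
\item If $|q(t_1,\cdot)|\leq4\ell^{-2}$ in $B(x_1,\ell/2)$, then $|\n h(z_1)|\leq C_0/\ell$.
\item Let $0<m\leq\nu(h(z_1))$ and $\ell\leq V\leq4m/\ell$. Assume that the solution is defined on $Q=[t_1-\ell^2/m,t_1]\times B(x_1,\ell/2)$ and satisfies there
$$|q|\leq4\ell^{-2},\qquad|\n u|\leq4m\ell^{-2},\qquad|u|\leq V.$$
Then at the point $z_1$
\begin{equation}
|d|+|\n u|\leq\frac{C_0V}\ell,\qquad|E-q|\leq\frac{C_0V}{\nu\ell},\qquad|D_tE+E|\leq\frac{C_0V^2}{\nu\ell^2}.
\label{est}
\end{equation}
\end{enumerate}
\end{proposition}

\noindent{\bf Proof:} The first assertion is proposition \ref{ell} after scaling. For the second, let $\nu_1=\nu(h(z_1))$ and use the variables
$$x=x_1+\ell y,\qquad t=t_1+\ell^2\tau/\nu_1,\qquad(\tau,y)\in[-1,0]\times B(0,1/2).$$
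These points belong to $Q$, since $\nu_1\geq m$. By proposition \ref{ell}, $\n_yh(\tau,\cdot)$ is bounded in $C^{1/2}(B(0,3/8))$ uniformly in $\tau$. On $Q_1=[-1,0]\times B(0,3/8)$ the mass equation then gives
$$|\p_\tau h|\leq\frac{\ell^2}{\nu_1}\big(|d|+|u||\n_xh|\big)\leq C.$$
Thus $h$ is Lipschitz on $Q_1$ and $|h-h(z_1)|\leq C$. By (\ref{nu}), $\alpha=\nu(h)/\nu_1$ is Lipschitz and lies between two positive constants.

The difference $h(\tau,\cdot)-h(\tau',\cdot)$ is $O(|\tau-\tau'|)$ in $L^\infty$ and is bounded in $C^{1,1/2}$. By interpolation its gradient is $O(|\tau-\tau'|^{1/3})$. Hence $\n_yh$ is bounded in the parabolic space $C^{1/2}(Q_1)$.

Each component of $u$ solves
$$\p_\tau u_i-\alpha\D_yu_i+b\cdot\n_yu_i=-\ell\alpha\,\p_{y_i}h,\qquad b=\frac{\ell u}{\nu_1}-2\alpha\n_yh.$$
The right-hand side is bounded in $C^{1/2}(Q_1)$ by $C\ell\leq CV$. The drift $b$ is bounded because $\ell V/\nu_1\leq4$. The first part of proposition \ref{par} gives $\|(u,\n_yu)\|_{C^{1/2}}\leq CV$ on a smaller cylinder. There $b$ is bounded in $C^{1/2}$, so the second part applies. In the original variables we obtain, at $z_1$,
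$$|\n h|\leq C\ell^{-1},\qquad|\n u|\leq CV\ell^{-1},\qquad|\n^2u|\leq CV\ell^{-2}.$$
The first two bounds in (\ref{est}) follow. Each term on the right of (\ref{eqE}) is bounded by $CV^2/(\nu\ell^2)$. So is $E-q$, since $V\geq\ell$. This proves the third bound.\fin

\section{The proof of theorem \ref{th1}}
\label{s4}

\subsection{Bound on the velocity}

\begin{proposition}
\label{vel}
If $T^*<+\infty$, then $u$ is bounded on $[0,T^*)\times\R^N$.
\end{proposition}

\noindent{\bf Proof:} Since $\PP x=u-2\nu\n h$, the field $w=u-x/2$ satisfies
\begin{equation}
\PP w=-\frac u2.
\label{w}
\end{equation}
The maximum principle will bound $u$ in a large ball, provided that we control $u$ outside it. We obtain this control ahead of a front which moves much faster than the fluid.

\subsubsection*{Choice of the constants}
Let $0<\nu_-\leq1\leq\nu_+$ be such that $\nu_-\leq\nu(h)\leq\nu_+$ for $|h|\leq1$. We set
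$$\e=\frac{\nu_-}{100KC_0},\qquad\eta=\frac{2\e}{\nu_-}=\frac1{50KC_0},\qquad\Lambda=\frac{20\nu_+C_0}\e.$$
We then fix $L>0$ and $\delta>0$ with
$$L^2\leq\min\Big(\e,\frac{\nu_-T^*}2\Big),\qquad\delta\leq\min\Big(\frac{T^*}2,\e L^2,\frac1{8\Lambda}\Big),$$
and we put $t_0=T^*-\delta$. Next we choose $R>0$ so that
\begin{equation}
|h|+|u|+|\n u|+|q|+|E|\leq\frac\e4\qquad\text{for }0\leq t\leq t_0,\ |x|\geq R.
\label{far}
\end{equation}
Finally we set
$$M=\sup_{t\leq t_0}\|u(t)\|_{L^\infty},\qquad U=4\Big(M+R+\frac2L\Big),\qquad c=\Lambda U.$$
It is essential that $\delta$ does not depend on $R$ or $U$. Define
$$\sigma=|x|-R-c(t-t_0)_+,\qquad\Omega=\{\sigma>0\},$$
and, in $\Omega$,
$$\ell=\min(\sigma,L),\qquad m=\nu_-\min(1,c\ell)^{1/2}.$$
The quantity $m\ell^{-2}$ is a decreasing function of $\ell$. Since $cL\geq1$, it is at least $\nu_-L^{-2}$.

Let $t_0\leq T<T^*$, and assume that for $0\leq t\leq T$
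\begin{equation}
\begin{gathered}
|u|\leq U\quad\text{in }\R^N,\\
|q|\leq\ell^{-2},\qquad|\n u|\leq m\ell^{-2},\qquad|h|\leq1+\frac1{2K}\ln_+\frac1{c\ell}\quad\text{in }\Omega.
\end{gathered}
\label{boot}
\end{equation}
We show that these inequalities then hold with their right-hand sides divided by two. For $t\leq t_0$ this follows from (\ref{far}) and the definition of $U$. The supremum in $x$ of each ratio of left-hand side to right-hand side is continuous in time, because the reciprocals of the last three right-hand sides vanish at $\sigma=0$. Hence the improvement implies (\ref{boot}) on $[0,T^*)$, which proves the proposition.

From (\ref{boot}), (\ref{nu}) and the first part of proposition \ref{key} we get, in $\Omega$,
\begin{equation}
\nu\geq m,\qquad|\n h|\leq\frac{C_0}\ell,\qquad\text{and}\qquad\nu\leq\nu_+\ \text{ where }c\ell\geq1.
\label{cons}
\end{equation}

\subsubsection*{The velocity ahead of the front}
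We claim that
\begin{equation}
|u|\leq\frac\e\ell\qquad\text{in }\Omega,\ t\leq T.
\label{ahead}
\end{equation}
This is clear for $t\leq t_0$. It is also clear for $\sigma\leq\sigma_1$, where $\sigma_1=\e/(2U)$. Note that $\sigma_1\leq L$ and $c\sigma_1\geq1$. In the region $\{\sigma>\sigma_1,\ t_0<t\leq T\}$, (\ref{cons}) gives
$$\PP\frac1\sigma\geq\frac1{\sigma^2}\Big(c-U-\frac{2\nu}\sigma-2\nu|\n h|\Big)\geq\frac U{\sigma^2}\Big(\Lambda-1-\frac{8\nu_+C_0}\e\Big)\geq\frac c{2\sigma^2}.$$
Consider the barrier
$$\psi=\frac\e{2\sigma}+\frac\e{4L}+\frac{\nu_+C_0}L(t-t_0).$$
Since $\e c/4\geq\nu_+C_0$ and $L\leq1$, it satisfies
$$\PP\psi\geq\nu_+C_0\Big(\frac1{\sigma^2}+\frac1L\Big)\geq\frac{\nu_+C_0}\ell\geq|\PP u|.$$
We have $|u|\leq\psi$ at $t=t_0$, on $\{\sigma=\sigma_1\}$ and for large $|x|$. The maximum principle, applied to $u\cdot\xi-\psi$ for each unit vector $\xi$, gives $|u|\leq\psi$ in the region. As $\nu_+C_0\delta\leq\e/4$, we have $\psi\leq\e/\ell$. This proves (\ref{ahead}).

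\subsubsection*{The density ahead of the front}
Take a point of $\Omega$ with $t_0\leq t\leq T$. We apply the second part of proposition \ref{key} with the values of $\ell$ and $m$ at this point and with
$$V=\min(U,2\e/\ell).$$
Let us check the hypotheses. The cylinder $Q$ has duration $\ell^2/m\leq L^2/\nu_-\leq t_0$. Since $\sigma$ is nonincreasing in time, $Q$ lies in $\Omega$, and $\min(\sigma,L)\geq\ell/2$ on $Q$. The required bounds on $q$, $\n u$ and $u$ then follow from (\ref{boot}) and (\ref{ahead}). We have $V\geq\ell$ because $L^2\leq\e$ and $U\geq1$. Finally $V\ell/m\leq\eta$. Indeed, for $c\ell\geq1$ we use $V\ell\leq2\e$, and for $c\ell<1$ we have
$$\frac{V\ell}m\leq\frac{(c\ell)^{1/2}}{\Lambda\nu_-}\leq\eta.$$
Thus (\ref{est}) gives
\begin{equation}
\begin{gathered}
|\n u|\leq C_0\eta\,m\ell^{-2},\qquad|E-q|\leq C_0\eta\,\ell^{-2},\\
|D_tE+E|\leq C_0\eta\,V\ell^{-3},\qquad|D_th|\leq C_0V\ell^{-1}.
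\end{gathered}
\label{imp}
\end{equation}
The first inequality improves the bound on $\n u$.

We integrate the last two inequalities along the particle path which reaches our point, starting from time $t_0$. On this path $D_t\sigma\leq U-c\leq-c/2$, so the whole path lies in $\Omega$. The part where $\sigma\geq L$ lasts at most $\delta\leq\e L^2$, and there $V\leq2/L$. On the remaining part we use $\sigma$ as the variable of integration. With (\ref{far}) we obtain
$$|E|\leq\e+\frac{2C_0\eta\delta}{L^4}+\frac{2C_0\eta U}c\int_\ell^\infty\frac{d\sigma}{\sigma^3}\leq(\e+3C_0\eta)\,\ell^{-2}.$$
Hence $|q|\leq(\e+4C_0\eta)\ell^{-2}\leq\frac12\ell^{-2}$. In the same way,
$$
\begin{aligned}
|h|&\leq\e+\frac{2C_0\delta}{L^2}+\frac{2C_0}c\Big(\int_{\min(\ell,1/c)}^{1/c}\frac U\sigma\,d\sigma+\int_{1/c}^\infty\frac{2\e}{\sigma^2}\,d\sigma\Big)\\
&\leq7C_0\e+\frac{2C_0}\Lambda\ln_+\frac1{c\ell}\leq\frac12+\frac1{4K}\ln_+\frac1{c\ell}.
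\end{aligned}
$$
The three bounds in $\Omega$ have been improved.

\subsubsection*{The velocity behind the front}
Let $R_1=R+c\delta+L$. For $|x|\geq R_1$ we have $\ell=L$, so $|u|\leq1/L$ by (\ref{ahead}). On the parabolic boundary of $[t_0,T]\times B(0,R_1)$ we therefore have
$$|w|\leq M+\frac1L+\frac{R_1}2.$$
We apply the maximum principle to $w\cdot\xi$, using (\ref{w}). No quantitative bound on $\nu$ or $\n h$ is needed for this. We get, in this cylinder,
$$|u|\leq M+\frac1L+R_1+\frac{U\delta}2\leq M+R+\frac2L+\Lambda\delta U+\frac{U\delta}2\leq\frac U4+\frac U8+\frac U8=\frac U2.$$
Outside the ball, $|u|\leq1/L\leq U/2$. This improves the first bound in (\ref{boot}) and ends the proof.\fin

\subsection{Bound on the derivatives}
We prove the second assertion of theorem \ref{th1}; the first is an immediate consequence. Let $\underline\nu(t)=\inf_x\nu(h(t,x))$. Assume, for a contradiction, that
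$$T^*<+\infty\qquad\text{and}\qquad\int_0^{T^*}\frac{dt}{\underline\nu(t)}<+\infty.$$
By proposition \ref{vel} there is $U\geq1$ such that $|u|\leq U$. We now choose new constants:
$$\eta=\frac1{8C_0},\qquad\beta=\frac\eta{4KC_0U^2},\qquad t_0\in(0,T^*)\ \text{ such that }\ \int_{t_0}^{T^*}\frac{dt}{\underline\nu}\leq\beta.$$
For a constant $\ell>0$ put $m=U\ell/\eta$. The solution is strong on $[0,t_0]$, so we can fix $\ell\leq\min(1,t_0)$ so small that
\begin{equation}
|q|+|E|\leq\frac1{4\ell^2},\qquad|\n u|\leq\frac m{2\ell^2},\qquad\frac1\nu\leq\frac1{4m}\qquad\text{on }[0,t_0]\times\R^N.
\label{init}
\end{equation}
Let $t_0\leq T<T^*$ and assume that
\begin{equation}
|q|\leq\frac1{\ell^2},\qquad|\n u|\leq\frac m{\ell^2},\qquad\frac1\nu\leq\frac1m\qquad\text{on }[0,T]\times\R^N.
\label{boot2}
\end{equation}
We have $\ell^2/m\leq t_0$ and $\ell\leq U\leq4m/\ell$. Hence proposition \ref{key} applies with $V=U$ at every point of $[t_0,T]\times\R^N$. It gives first
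$$|\n u|\leq\frac{C_0U}\ell=\frac m{8\ell^2},\qquad|E-q|\leq\frac{C_0U}{m\ell}=\frac1{8\ell^2}.$$
Integrating the last bound of (\ref{est}) along particle paths, we get
$$|q|\leq\Big(\frac14+C_0U^2\beta+\frac18\Big)\frac1{\ell^2}\leq\frac1{2\ell^2}.$$
Finally $|D_t(1/\nu)|\leq K|d|/\nu\leq KC_0U/(\ell\,\underline\nu)$, so that
$$\frac1\nu\leq\frac1{4m}+\frac{KC_0U\beta}\ell=\frac1{2m}.$$
All the bounds in (\ref{boot2}) have been improved. By (\ref{init}) and continuity, they hold on $[0,T^*)$.

Thus $u$ and $\n u$ are bounded. So is $\n h$, by the first part of proposition \ref{key}, and so is $h$, because $D_th=-d$. This contradicts proposition \ref{loc} and proves theorem \ref{th1}.\fin

\subsection{Proof of corollary \ref{cor}}
The first assertion is the second part of theorem \ref{th1} with $P'=g\rho$. In the second assertion $P'$ is bounded from below. It satisfies (\ref{P}) because it is smooth, positive, constant near $0$ and linear for $\rho\geq\rho_*$. The first part of theorem \ref{th1} applies.\fin

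\section{The proof of theorem \ref{th2}}
\label{s5}

\subsection{Construction of exact solutions}
In dimension one, (\ref{iso2}) reads
\begin{equation}
h_t+uh_x+u_x=0,\qquad u_t+(u-h_x)u_x-u_{xx}=-h_x.
\label{1d}
\end{equation}
The large data theory of such systems is well developed, see for instance \cite{H3,CDNP}. We include a short proof of the statement we need. As in \cite{H3}, it uses the effective velocity $v=u+h_x$.

\begin{lemma}
\label{one}
For smooth periodic data, the solution of (\ref{1d}) is global and smooth, and $\|(h_x,u_x)(t)\|_{L^\infty}\to0$ as $t\to\infty$.
\end{lemma}

\noindent{\bf Proof:} By a Galilean transformation we may assume $\int\rho u=0$. Then $u(t,\cdot)$ vanishes somewhere for every $t$. The functions $\theta=1-u_x$ and $v=u+h_x$ satisfy
$$\theta_t+\big((u-h_x)\theta\big)_x-\theta_{xx}+\theta=1,\qquad D_tv+v=u.$$
The first equation gives $\frac d{dt}\|\theta\|_{L^1}+\|\theta\|_{L^1}\leq|\T|$. So $\|u_x\|_{L^1}$, and hence $\|u\|_{L^\infty}$, is bounded uniformly in time. The second equation then bounds $v$, and therefore $h_x$. Conservation of mass bounds $h$.

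We now apply proposition \ref{par} to the equation for $u$ in (\ref{1d}). Away from $t=0$, it shows that $u_x$ is bounded and H\"older continuous, uniformly in time. By proposition \ref{loc} the solution is global. The energy identity
$$\frac d{dt}\int\Big(\frac12\rho u^2+\rho\ln\rho\Big)=-\int\rho u_x^2$$
gives $u_x\in L^2(\R^+\times\T)$. Being uniformly continuous, $u_x$ tends to $0$ uniformly, and so does $u$. The equation for $v$ then gives $v\to0$ uniformly, whence $h_x\to0$.\fin

Let $(h_i,v_i)$ be the solution of (\ref{1d}) with data $(\ln r_i,\phi_i')$, and set
$$h^1(t,x)=\sum_{i=1}^Nh_i(t,x_i),\qquad u^1(t,x)=\big(v_1(t,x_1),\dots,v_N(t,x_N)\big).$$
The first equation of (\ref{iso2}) is the sum of the $N$ one-dimensional mass equations. The matrix $D(u^1)=\n u^1$ is diagonal, so the $i$-th component of the second equation is the velocity equation for $(h_i,v_i)$. Here it matters that the pressure term $\n h$ is linear in $h$. Thus $(h^1,u^1)$ is a global smooth solution of (\ref{iso2}), and
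\begin{equation}
\|\n(h^1,u^1)(t)\|_{L^\infty}\longrightarrow0\qquad\text{as }t\to\infty.
\label{to0}
\end{equation}

\subsection{Stability}
The following form of the estimate of Matsumura and Nishida \cite{MN} is proved in the appendix.

\begin{lemma}
\label{dec}
There exist $\e_1,c_1,C_1>0$, depending only on $s$ and on the torus, with the following property. If a strong solution of (\ref{iso2}) satisfies $\|\n(h,u)\|_{L^\infty}\leq\e_1$ on $[t_1,t_2]$, then $X=\|\n(h,u)\|_{H^{s-1}}$ satisfies
$$X(t)\leq C_1e^{-c_1(t-t_1)}X(t_1)\qquad\text{on }[t_1,t_2].$$
\end{lemma}

By the embedding $H^{s-1}\subset L^\infty$, a continuity argument and proposition \ref{loc}, there is $\e_2>0$ such that any solution with $X(t_1)\leq\e_2$ at some time $t_1$ is global, with $X$ decaying exponentially. By (\ref{to0}) and lemma \ref{dec}, we can fix $T$ such that
$$\|\n(h^1,u^1)(T)\|_{H^{s-1}}\leq\e_2/2.$$
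Write the solution with the data of theorem \ref{th2} as $(h,u)=(h^1+h^2,u^1+u^2)$. Then
$$
\begin{cases}
D_th^2+\dv u^2=-u^2\cdot\n h^1,\\
D_tu^2-\dv D(u^2)+\n h^2=-u^2\cdot\n u^1+D(u^2)\n h^1+D(u)\n h^2.
\end{cases}
$$
Let $Y=\|(h^2,u^2)\|_{H^s}$. As long as $t\leq T$ and $Y\leq1$, the right-hand sides are bounded in $H^s\times H^{s-1}$ by $C_TY$, because $(h^1,u^1)$ is smooth. The $H^s$ estimate of the appendix gives $\frac d{dt}Y^2\leq C_TY^2$. If $\e$ is small enough, the solution therefore exists on $[0,T]$ and $X(T)\leq\e_2$. Hence it is global and $X$ decays exponentially. Poincar\'e's inequality and the conservation of mass and momentum give the convergence to a constant state.\fin

\section{Appendix}
We use the classical tame estimates for products and compositions, and the commutator estimate
\begin{equation}
\|[\p^\alpha,f]g\|_{L^2}\leq C\big(\|\n f\|_{L^\infty}\|g\|_{H^{s-1}}+\|g\|_{L^\infty}\|\n f\|_{H^{s-1}}\big),\qquad|\alpha|\leq s;
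\label{com}
\end{equation}
see \cite[Chapter 2]{M}.

\medskip
\noindent{\bf Proof of the continuation statement in proposition \ref{loc}:} Assume that $(h,u)$ is bounded in $W^{1,\infty}$, and let the constants depend on this bound. Put $Y=\|(h,u)\|_{H^s}$. The velocity equation in (\ref{S2}) can be written
$$D_tu-\dv(\nu(h)\n u)=G,\qquad G=(2\nu-\nu')\n h\cdot\n u-\nu\n h,$$
and $\|G\|_{H^{s-1}}\leq CY$. We apply $\p^\alpha$, $|\alpha|\leq s$, to both equations and test with $\p^\alpha(h,u)$. By (\ref{com}), the transport terms contribute at most $CY^2$. The term $\p^\alpha d$ contributes at most $CY\|\n u\|_{H^s}$. After one integration by parts, the terms $\dv([\p^\alpha,\nu]\n u)$ and $\p^\alpha G$ contribute at most $CY(Y+\|\n u\|_{H^s})$. Since $\nu$ is bounded from below,
$$\frac d{dt}Y^2+c\|\n u\|_{H^s}^2\leq CY^2.$$
For (\ref{iso2}) the argument is the same, with $G=D(u)\n h-\n h$ and the inequality $\|D(v)\|_{L^2}^2\geq\frac12\|\n v\|_{L^2}^2$. Thus $Y$ stays bounded on finite intervals and the solution can be continued.\fin

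\noindent{\bf Proof of lemma \ref{dec}:} Let $Z=\|\n^2u\|_{H^{s-1}}$. We repeat the preceding estimate for $1\leq|\alpha|\leq s$. The linear terms $d$ and $\n h$ now cancel each other, and we get
$$\frac d{dt}\sum_{1\leq|\alpha|\leq s}\|\p^\alpha(h,u)\|_{L^2}^2+cZ^2\leq C\e_1X(X+Z).$$
For $1\leq|\alpha|\leq s-1$, the equations and (\ref{com}) give
$$\frac d{dt}\int\p^\alpha u\cdot\n\p^\alpha h+\|\n\p^\alpha h\|_{L^2}^2\leq\|\p^\alpha d\|_{L^2}^2+CZ\|\n\p^\alpha h\|_{L^2}+C\e_1X^2.$$
Here the two leading transport terms combine into $\int d\,\p^\alpha u\cdot\n\p^\alpha h$, so no smallness of $u$ itself is needed. For a small fixed $\kappa>0$, the functional
$$\mathcal E=\sum_{1\leq|\alpha|\leq s}\|\p^\alpha(h,u)\|_{L^2}^2+\kappa\sum_{1\leq|\alpha|\leq s-1}\int\p^\alpha u\cdot\n\p^\alpha h$$
is equivalent to $X^2$ and satisfies
$$\mathcal E'+c\big(Z^2+\|\n^2h\|_{H^{s-2}}^2\big)\leq C\e_1X(X+Z).$$
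Poincar\'e's inequality gives $X^2\leq C(Z^2+\|\n^2h\|_{H^{s-2}}^2)$. For $\e_1$ small we conclude that $\mathcal E'+2c_1\mathcal E\leq0$ with some $c_1>0$.\fin

\end{document}
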